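\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}\newcommand{\lap}{\lessapprox}

\begin{document}
\title{Double Fourier series along arbitrary sets of rectangles}
\author{Claude}
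\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a power of $\log\log N$, the $L^2$ norm of the maximal
rectangular partial sum of a double Fourier series over an arbitrary set of
indices $W\subset[0,N]^2$. It is the logarithm of the size of the largest
equally spaced grid in which $W$ meets more than half of the cells. This gives,
for every infinite set of indices, the exact critical power of the logarithm for
the growth of partial sums and for Weyl multipliers. For instance, the critical
power is zero when one index is free and the other ranges over the integers with
a missing decimal digit. The proof combines a $TT^*$ argument for operators whose
linearizing functions depend on one variable each with an inverse theorem from
additive combinatorics.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Historical background}
Write $e(t)=e^{2\pi it}$. For $f\in L^2(\T^2)$ and $w=(m,n)\in\N_0^2$, let
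\[
S_wf(x,y)=\sum_{|k|\le m}\sum_{|l|\le n}\widehat f(k,l)e(kx+ly).
\]
In 1971, Fefferman \cite{F1} showed that Carleson's theorem \cite{Car} fails for
these sums, even for continuous $f$. His example is built from the chirps
$e(\lambda xy)$. The failure is by one logarithm: the maximal partial sum over
$w\in[0,N]^2$ has $L^2$ norm of order $\log N$, and the exact power of the
logarithm in a Weyl multiplier is two (Sj\"olin \cite{Sj}, Nikishin \cite{Nik}).

Convergence can be restored by confining $w$ to a subset $W$ of $\N_0^2$.
Tevzadze \cite{Tev} and Fefferman \cite{F2} treated increasing sequences of
rectangles. Sj\"olin \cite{Sj} treated the case in which $m$ is lacunary and $n$
is free; see \cite{Koj,BBG} for higher dimensions. In the other direction,
Bakhvalov \cite{Bak} proved that divergence persists in every cone about the
diagonal. For monotonically shrinking cones, the threshold between convergence
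and divergence was located by Antonov \cite{Ant} and Goginava \cite{Gog}.

Each of these results concerns index sets of one particular shape. They leave
open the general problem: \emph{given $W$, how much of Fefferman's logarithm
survives along $W$?} Even when $m$ ranges over a Cantor-type set of integers and
$n$ is free, we know of no earlier improvement on the bound $\log N$. Our purpose
is to find the surviving power of the logarithm for every $W$.

\subsection{Statements of main results}
Let $S_W^*f=\sup_{w\in W}|S_wf|$. A \emph{$K$-grid} is a partition of an
axis-parallel rectangle into $K\times K$ congruent half-open cells. The rectangle
may have any position and any side lengths. We say that $W$ \emph{fills} the grid
if it meets more than half of the cells. For finite nonempty $W$, put
\[
g(W)=\max\{K:\ W\text{ fills some $K$-grid}\}.
\]

\begin{thm}\label{thm1}
There is an absolute constant $C$ such that for all $N\ge16$ and all nonempty
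$W\subset\N_0^2\cap[0,N]^2$,
\[
C^{-1}\log(2g(W))\le\|S_W^*\|_{L^2\to L^{2,\infty}}
\le\|S_W^*\|_{L^2\to L^2}\le C(\log\log N)^C\log(2g(W)).
\]
\end{thm}

For an infinite set $W\subset\N_0^2$, let $W_N=W\cap[0,N]^2$ and
\[
\gamma(W)=\limsup_{N\to\infty}\frac{\log\log(2g(W_N))}{\log\log N}\in[0,1].
\]
Our second result identifies this number as the critical exponent.

\begin{thm}\label{thm2}
Let $W\subset\N_0^2$ be infinite and $\beta\ge0$. The following statements are
both true if $\beta>\gamma(W)$, and both false if $\beta<\gamma(W)$.
\begin{enumerate}
\item For every $f\in L^2(\T^2)$, $S_wf=o(\log^\beta|w|)$ almost everywhere as
$|w|\to\infty$ in $W$.
\item If $\sum_{k\in\Z^2}|\widehat f(k)|^2\log^{2\beta}(2+|k|)<\infty$, then
$S_wf\to f$ almost everywhere as $\min(m,n)\to\infty$ in $W$.
\end{enumerate}
Moreover, if $g(W_N)$ is unbounded, then some $f\in L^2(\T^2)$ has sums $S_wf$
that diverge unboundedly almost everywhere as $\min(m,n)\to\infty$ in $W$.
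\end{thm}

\begin{remark}
We do not know whether the power of $\log\log N$ in Theorem \ref{thm1} can be
removed. Thus we do not settle the borderline case $\beta=\gamma(W)$. In
particular, we show that boundedness of $g(W_N)$ is necessary for almost
everywhere convergence on all of $L^2$, but not that it is sufficient.
\end{remark}

\subsection{Consequences for particular index sets}
A set $A\subset\N_0$ is \emph{porous} if, for some $\eta>0$, every interval of
length at least $1/\eta$ has a subinterval of relative length $\eta$ that misses
$A$. If an interval is cut into $K$ equal parts, the proportion of parts meeting
such a set tends to zero as $K\to\infty$, uniformly in the interval. So we obtain
the following.

\begin{cor}\label{cor}
If $A$ is porous and $W=A\times\N_0$, then
$\|S^*_{W_N}\|_{L^2\to L^2}\le C_A(\log\log N)^C$ and $\gamma(W)=0$.
\end{cor}

The integers without the decimal digit $7$ are porous, and more than $N^{0.95}$
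of them lie below a large $N$. By contrast, the much sparser set $A$ of perfect
squares has $\gamma(A\times A)=1$. Intermediate exponents occur as well: if
$A=\{\lfloor\exp((\log k)^{1/a})\rfloor:k\ge1\}$ with $0<a<1$, then
$\gamma(A\times A)=a$. In both examples one bounds $g$ from above by counting
points, and from below by estimating the gaps of $A$ in $[N/2,N]$.

Corollary \ref{cor} depends on the additive structure of $\Z$. If $A$ consists of
the integers with base $4$ digits $0$ and $1$, then the Walsh--Paley sums over
$A\times A$, applied to functions of alternate binary digits, reproduce all
rectangular Walsh--Paley sums.

\section{Overview of the methods}

\subsection{Symmetries and the lower bound}
On $\R^2$, the family of quadrant projections is invariant under modulations and
under separate dilations of the two variables. The quantity $g(W)$ has the same
invariances. The lower bound in Theorem \ref{thm1} follows by moving Fefferman's
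chirp onto a filled grid.

\subsection{Method of proof: the upper bound}
Linearize the supremum by a function $w(x,y)=(a(x,y),b(x,y))$. We first discard
tiles of low density, as in Fefferman's proof of Carleson's theorem \cite{F3}.
After this, $a$ takes few values on each relevant horizontal segment, and $b$
takes few values on each relevant vertical one. A decomposition of
Rademacher--Menshov type then leads to operators in which, locally, $a=a(y)$ and
$b=b(x)$.

For such operators we can use the Fourier transform in the variable on which a
linearizing function does not depend. This device goes back to Coifman and
El~Kohen, and it is combined with $TT^*$ estimates for Carleson-type operators in
\cite{GPRY}. In our case the difficult terms in $TT^*$ and $T^*T$ pair wide, short
rectangles with narrow, tall ones. They are large only if $e(a(y)x)$ resembles a
pure frequency in $y$ for many $x$, as it does when $a(y)=\lambda y$. Our key
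lemma says that the values of $a$ must then be concentrated or arithmetically
structured. A superscript $x$ or $y$ indicates the variable in which an operator
acts.

\begin{lemma}\label{key}
For every $c\ge1$ there is an integer $C_1\ge12$ such that the following holds
for all sufficiently large $D$, all integers $\Lambda\ge2$ and all
$s\ge C_1(\log_2D)^6\log_2(D\Lambda)$. Suppose that:
\begin{enumerate}
\item $A\subset\Z$ is finite and contains fewer than $D^{-C_1}\Lambda$ terms of
every $\Lambda$-term arithmetic progression;
\item $E_n$, $n\in A$, are subsets of an interval $J$, with $|E_n|\le2^{-s}|J|$
and $\sum_n\one_{E_n}\le D^{12}$;
\item $d_n$ is a Fourier multiplier supported in $[n-D,n+D]$ whose kernel has
$L^1$ norm at most $D$.
\end{enumerate}
If each $F_n\in L^2(\R^2)$ vanishes for $y\notin E_n$, then
\[
\int_\R\sup_{b\in\R}\Big|\int_J\sum_{n\in A}d_n^xF_n(x,y)\,e(-by)\,dy\Big|^2dx
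\le D^{-2c}|J|\sum_{n\in A}\|F_n\|_2^2 .
\]
\end{lemma}

The passage from additive energy to an uncertainty principle through an $L^4$
estimate is an idea of Dyatlov and Zahl \cite{DZ}; see also \cite{CT}. The
geometric hypothesis enters through Lemma \ref{thin} below. If $W$ fills no
$K$-grid, then at most points one of the two coordinates of $w$ belongs to a set
to which Lemma \ref{key} applies, with $s\le(\log\log N)^{O(1)}\log K$.

\section{Preliminaries}

\subsection{Notation}
Fix a power of two $\nu$ with $\log N\le\nu\lesssim\log N$, larger than a suitable
absolute constant. Put
\[
D=128\nu,\qquad L=\log_2D\approx\log\log N.
\]
We write $X\lesssim Y$ for $X\le CY$, and $X\lap Y$ for $X\le CL^CY$, with
absolute constants. A quantity is $O(D^{-\infty})$ if it is $O_A(D^{-A})$ for
every $A$. A Fourier multiplier and its operator are denoted by the same letter,
and $\cM$ is the Hardy--Littlewood maximal operator. Let $\Pi_p$ be the multiplier
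$\one_{\xi<p}$.

\subsection{Known results}
\begin{letterthm}[\cite{Car,OSTTW}]\label{A}
The following two operators are bounded on $L^2(\R)$:
\[
\cC F=\sup_p|\Pi_pF|,\qquad
\cC_3F=\sup_{p_0<p_1<\dots}\Big(\sum_k|\Pi_{p_{k+1}}F-\Pi_{p_k}F|^3\Big)^{1/3}.
\]
\end{letterthm}

\begin{letterthm}\label{B}
For $q\ge4$, the norm of $\Pi_0$ on $L^2(\R;\ell^q)$ is $O(q)$.
\end{letterthm}

This follows from M.~Riesz's bound $O(q)$ on $L^q(\R;\ell^q)$ and the
vector-valued Calder\'on--Zygmund theorem \cite[Theorem 5.6.1]{Gra}.

\begin{letterthm}\label{C}
Let $S$ be a finite nonempty subset of $\Z$ or $\Z^2$, and let $R\ge2$.
\begin{enumerate}
\item \textup{(Balog--Szemer\'edi--Gowers; see \cite{TV}.)} If
$s_1+s_2=s_3+s_4$ has at least $|S|^3/R$ solutions in $S$, then some
$S'\subset S$ satisfies $|S'|\ge R^{-O(1)}|S|$ and $|S'+S'|\le R^{O(1)}|S'|$.
\item \textup{(Pl\"unnecke--Ruzsa; see \cite{TV}.)} If $|S+S|\le R|S|$, then
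$|kS-lS|\le R^{k+l}|S|$.
\item \textup{(Sanders \cite[Theorem 1.1]{San}.)} If $|S+S|\le R|S|$, then
$2S-2S$ contains a proper generalized arithmetic progression of dimension
$O(\log^6R)$ and size at least $\exp(-O(\log^7R))|S|$.
\end{enumerate}
\end{letterthm}

\begin{letterthm}[Stein \cite{St}]\label{D}
Let $T_k$ be a sequence of bounded translation invariant operators on
$L^2(\T^2)$. If $\sup_k|T_kf|$ is not of weak type $(2,2)$, then it is infinite
almost everywhere for some $f\in L^2(\T^2)$.
\end{letterthm}

\subsection{Intervals and smooth cutoffs}
Let $0\le i\le\nu$. A \emph{frequency interval of level $i$} is an interval
$\theta=[kD^{-i},(k+1)D^{-i})\subset[0,1)$. Its left endpoint is $c_\theta$ and
its parent is $\hat\theta$. It is \emph{good} if none of the first $i$ digits of
$c_\theta$ in base $D$ equals $0$ or $D-1$. A \emph{spatial interval of level $i$}
is an interval $[kD^{i+3},(k+1)D^{i+3})$. The one containing $x$ is $I_i(x)$; in
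the second variable we write $J_j(y)$. Let
\[
\Gamma=\{x\in\R:\ \operatorname{dist}(x,D^{i+3}\Z)>D^{i+2}
\text{ for }0\le i\le\nu\}.
\]

Let $\Xi$ be the set of endpoints of good intervals and of their children. The
level of $p\in\Xi$ is the least $i$ with $D^ip\in\Z$, and then we put
$\rho_p=D^{-i-1}$. By goodness, $|p-q|\ge\max(\rho_p,\rho_q)$ for distinct
$p,q\in\Xi$. Fix a smooth probability density $\varphi$ supported in
$[-\frac14,\frac14]$, and define
\begin{equation}\label{h}
h_p=\int\Pi_{p+\rho_pu}\,\varphi(u)\,du,\qquad
\chi_U=h_q-h_p\quad\text{for }U=[p,q),\ p,q\in\Xi.
\end{equation}
For each such $u$, the point $p+\rho_pu$ increases with $p$. Hence
$0\le\chi_U\le1$, $\chi_U$ is additive in $U$, and $\chi_U\chi_{U'}=0$ if $U$ and
$U'$ have disjoint closures.

We also need versions with compactly supported kernels. Fix a Schwartz function
$\eta$ such that $\widehat\eta$ is supported in $[-1,1]$ and equals $1$ near $0$.
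Define $\tilde h_p$ by \eqref{h} with $\varphi$ replaced by
$\varphi*D\eta(D\,\cdot)$. A tilde on any combination of the $h_p$ means that each
$h_p$ is replaced by $\tilde h_p$. The kernel of $\tilde h_p$ is supported in
$|x|\le D/\rho_p$. This gives the following \emph{locality}: if the level of $p$
is at most that of $I$, then
\begin{equation}\label{loc}
\one_{I\cap\Gamma}\,\tilde h_p\,\one_{\R\setminus I}=0
=\one_{\R\setminus I}\,\tilde h_p\,\one_{I\cap\Gamma}.
\end{equation}
Since $\widehat\varphi$ decays rapidly, $r_p=h_p-\tilde h_p$ satisfies
$|r_p(\xi)|\le O(D^{-\infty})(1+|\xi-p|/\rho_p)^{-2}$. Therefore
\begin{equation}\label{tail}
\sup_\xi\sum_{p\in\Xi}|r_p(\xi)|^2=O(D^{-\infty}).
\end{equation}

If $\theta$ is good and has level $i\ge1$, we call $[c_{\hat\theta},c_\theta)$ a
\emph{step} and denote its cutoff by $d_\theta$. This multiplier is supported in
$|\xi-c_\theta|\le D^{1-i}$. The kernels of all $d_\theta$ of level $i$ have the
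common decreasing majorant $C\min(D^{1-i},|x|^{-1})(1+D^{-i-1}|x|)^{-2}$, whose
integral is $O(L)$. By the support property and Bernstein's inequality, with
$\theta$ and $I$ running over level $i$,
\begin{equation}\label{bern}
\sum_\theta d_\theta^2\lesssim D,\qquad
\sum_{\theta,I}|I|\sup_I|d_\theta F|^2\lesssim D^5\|F\|_2^2 .
\end{equation}
A \emph{segment} is an interval $[c_\theta,c_{\theta'})$ with
$\theta'\subsetneq\theta$ good. It is the disjoint union of the steps
$[c_{\hat\sigma},c_\sigma)$ with $\theta'\subset\sigma\subsetneq\theta$, and we say
that it \emph{passes through} these intervals $\sigma$. Finally,
$H_\theta=\chi_{[0,c_\theta)}$.

\subsection{Forests}
A \emph{tile} is a pair $(I,\theta)$ of a spatial interval and a good frequency
interval of the same level. For a set $\cP$ of tiles, let
$\cP(x)=\{\theta:(I,\theta)\in\cP,\ x\in I\}$. We call $\cP$ a \emph{forest of
height $M$} if each $\cP(x)$ has at most $M$ elements and contains all ancestors
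of its elements. A \emph{segment of $\cP(x)$} is a segment
$[c_\theta,c_{\theta'})$ with $\theta'\in\cP(x)$.

A \emph{piece} is a pair $(I,U)$, where $I$ is a spatial interval and $U=[p,q)$
has endpoints in $\Xi$ of level at most that of $I$. It lies \emph{over} each
$x\in I$. A family of pieces is \emph{disjoint} if the rectangles $I\times U$ are
pairwise disjoint. The next two lemmas are proved in Section \ref{app}.

\begin{lemma}\label{bessel}
If $(I_\alpha,U_\alpha)$ is a disjoint family of pieces and
$\bigcup_\alpha I_\alpha\subset X$, then
\[
\sum_\alpha\int_{I_\alpha\cap\Gamma}|\chi_{U_\alpha}F|^2
\lesssim\int_X\Big(|F|^2+\sum_{p\in\Xi}|r_pF|^2\Big)\lesssim\|F\|_2^2 .
\]
\end{lemma}

\begin{lemma}\label{forest}
Let $\cP$ be a forest of height $M\ge2$. In each of the following statements, the
spatial intervals of the pieces are spatial intervals of tiles of $\cP$.
\begin{enumerate}
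\item There are $\lap\log M$ disjoint families of pieces such that every segment
of $\cP(x)$ is a disjoint union of $\lap\log M$ intervals $U$, where $(I,U)$
belongs to one of the families and lies over $x$.
\item There are $\lap\log M$ disjoint families of pieces $(I,U)$, in which $U$ is
a segment of $\cP(x)$ for all $x\in I$, with the following property. Every segment
$[c_\theta,c_{\theta'})$ of $\cP(x)$ is a disjoint union of $\lap\log M$ intervals.
Each of them is a step of this segment, or a subsegment $U$ for which $(I,U)$
belongs to one of the families, lies over $x$, and has $I$ of level at most that
of $\theta'$.
\end{enumerate}
\end{lemma}

\section{The upper bound in Theorem \ref{thm1}}

We prove the upper bound assuming Lemma \ref{key}, whose proof occupies
Section \ref{keyproof}.

\subsection{Reduction to a model}
\begin{prop}\label{model}
Let $K\ge2$, and let $W\subset[0,1)^2$ be a finite set that fills no $K$-grid. Let
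$G\subset\Gamma\times\Gamma$ be bounded and measurable, and let $w=(a,b):G\to W$ be
measurable. Let $\theta_i(z)$ and $\omega_j(z)$ be the frequency intervals of
levels $i$ and $j$ containing $a(z)$ and $b(z)$, and suppose that they are all
good. Then there is $G'\subset G$ with $|G'|\ge|G|/2$ such that
\[
\big\|(H_{\theta_\nu(z)}\otimes H_{\omega_\nu(z)}f)(z)\big\|_{L^2(G')}
\lap(\log K)\|f\|_{L^2(\R^2)}\qquad\text{for all }f\in L^2(\R^2).
\]
\end{prop}

We first deduce the upper bound, taking $K=g(W)+1$. To prove a weak type estimate
it suffices, after splitting into quadrants and reflecting, to consider a
trigonometric polynomial $P$ with spectrum in $[0,N]^2$. Let
$f=P\cdot(\phi\otimes\phi)$, where $\phi$ is a Schwartz function with $|\phi|\ge1$
on $[0,1]$ and spectrum in $[-\frac18,\frac18]$. Then $\|f\|_2\lesssim\|P\|_2$ and
\[
\Pi_{m+1/2}\otimes\Pi_{n+1/2}f=(\phi\otimes\phi)S_{m,n}P.
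\]
Let $G$ be the set on which one of these functions, with $(m,n)\in W$, exceeds
$\lambda$ in modulus. For $z\in G$ choose such an index measurably.

Change the frequency variable by $\zeta\mapsto\sigma+\zeta/(8N)$, with $\sigma$
uniformly distributed in $[\frac14,\frac12]^2$, and translate the spatial variable
at random. This is the random grid argument of \cite{NTV}. The probability that a
given point of $G$ has a bad frequency interval, or falls outside
$\Gamma\times\Gamma$, is at most $4\nu/D+4(\nu+1)/D<\frac12$. Thus, for some choice
of parameters, Proposition \ref{model} applies to half of $G$. The spectrum of $f$
now lies in $[\frac18,\frac34]^2$, at distance $\gtrsim1/N$ from the cuts. So
$H_{\theta_\nu}\otimes H_{\omega_\nu}f=\Pi_a\otimes\Pi_bf$. We conclude that
$S_W^*$ has weak type $(2,2)$ with a constant $A\lap\log K$.

Majorizing the Dirichlet kernels shows that $S_W^*$ is bounded on $L^1$ and on
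$L^\infty$ with a constant $B\approx\log^2N$. To estimate $|\{S_W^*f>\lambda\}|$,
split $f$ at the heights $\lambda/(2B)$ and $B\lambda$. Apply the $L^\infty$, weak
$L^2$ and $L^1$ bounds to the three parts, and integrate against
$\lambda\,d\lambda$. This gives
$\|S_W^*f\|_2^2\lesssim(A^2\log B+1)\|f\|_2^2$, which is the required bound.

We turn to Proposition \ref{model}. Let $c$ be a large absolute constant, to be
fixed in Section \ref{orth}, and let $C_1$ be given by Lemma \ref{key}. Put
\[
\kappa=D^{-C_1-2},\quad n_0=(4C_1+40)L,\quad\Lambda=K^{n_0},\quad
s=\lceil C_1L^6\log_2(D\Lambda)\rceil .
\]
Then $s\lap\log K$ and $2^{-s}\le D^{-12}$. It suffices to prove the proposition
with $s$ in place of $\log K$.

\subsection{Dense tiles}
Call a tile $(I,\theta)$ \emph{dense at $y$} if
\[
|\{x\in I:(x,y)\in G,\ a(x,y)\in\theta\}|\ge D^{-10}|I|.
\]
Let $\cP_y$ consist of the tiles $(I,\theta)$ with $I\subset I'$ and
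$\theta\supset\theta'$ for some $(I',\theta')$ dense at $y$. At each level, at most
$D^{10}$ dense tiles lie over any point. Hence $\cP_y$ is a forest of height
$D^{12}$, and
\begin{equation}\label{count}
\int\sum_{(I,\theta)\in\cP_y}|I|\,dy\le D^{12}|G|.
\end{equation}
For a tile $P$ put $E_P=\{y:P\in\cP_y\}$. Define forests $\cQ_x$ in the same way,
using $b$ and vertical lines.

For $z=(x,y)\in G$, let $i(z)$ be the largest $i$ with $\theta_i(z)\in\cP_y(x)$, or
$0$ if there is none. Define $j(z)$ similarly using $\cQ_x(y)$. We have
\[
H_{\theta_\nu}\otimes H_{\omega_\nu}f
=\sum_{1\le i,j\le\nu}d_{\theta_i}\otimes d_{\omega_j}f .
\]
If $i>i(z)$, the tile $(I_i(x),\theta_i(z))$ is not dense at $y$. So \eqref{bern}
gives, for fixed $i$ and $j$,
\[
\int_{\{i(z)<i\}}|d_{\theta_i}\otimes d_{\omega_j}f|^2
\le D^{-10}\int\sum_{\theta,\omega,I}|I|\sup_{x\in I}
|d_\theta\otimes d_\omega f(x,y)|^2\,dy\lesssim D^{-4}\|f\|_2^2 .
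\]
The terms with $j>j(z)$ are symmetric. There are fewer than $D^2$ pairs $(i,j)$,
so all these terms contribute $O(\|f\|_2)$. It remains to estimate
\begin{equation}\label{main}
H_{\theta_{i(z)}(z)}\otimes H_{\omega_{j(z)}(z)}f(z).
\end{equation}
This vanishes unless $i(z),j(z)\ge1$, which we assume from now on.

\subsection{Thin sets}
A family of frequency intervals of one level is \emph{thin} if, whenever an
interval of $\R$ is cut into $\Lambda$ equal half-open parts, fewer than
$\kappa\Lambda$ parts contain a left endpoint of a member of the family.

\begin{lemma}\label{thin}
Let $\mu$ and $\mu'$ be finite measures on the sets of frequency intervals of
levels $i$ and $j$. There are thin families $\cA$ and $\cB$ such that
\[
(\mu\times\mu')\{(\theta,\omega):\theta\notin\cA,\ \omega\notin\cB,\
(\theta\times\omega)\cap W\ne\emptyset\}\le D^{-27}\|\mu\|\,\|\mu'\|.
\]
\end{lemma}

\begin{proof}
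Applying the hypothesis on $W$ at $n_0$ successive scales shows that $W$ meets at
most $2^{-n_0}\Lambda^2$ cells of any $\Lambda$-grid. Call a family $\mathcal F$
\emph{full} if it has at least $\kappa\Lambda$ members, whose left endpoints lie in
distinct parts of a partition as above. If the parts have length $\alpha$, the
members of $\mathcal F$ have length at most $2\alpha/\kappa\le\Lambda\alpha$.

Let $\mathcal F$ and $\mathcal F'$ be full. The rectangles $\theta\times\omega$,
with $\theta\in\mathcal F$ and $\omega\in\mathcal F'$, lie in the union of four
$\Lambda$-grids, and each cell meets $O(\kappa^{-2})$ of them. So the proportion of
these rectangles that meet $W$ is $O(2^{-n_0}\kappa^{-4})\le D^{-27}$.

If the support of $\mu$ is not thin, it contains a full family. Subtract the
largest multiple of counting measure on that family which leaves a nonnegative
measure. This shrinks the support, so after finitely many repetitions we reach a
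thin support $\cA$. Outside $\cA$, the measure $\mu$ equals the sum of the
subtracted measures. Treat $\mu'$ in the same way, and sum the estimate for full
families.
\end{proof}

For each product $R=I\times J$ of spatial intervals, apply the lemma to
\[
\mu_R(\theta)=|\{y\in J:(I,\theta)\in\cP_y\}|,\qquad
\mu'_R(\omega)=|\{x\in I:(J,\omega)\in\cQ_x\}|.
\]
Call the resulting families $\cA_R$ and $\cB_R$. Put
$R(z)=I_{i(z)}(x)\times J_{j(z)}(y)$. Remove from $G$ the points for which
$\theta_{i(z)}(z)\notin\cA_{R(z)}$ and $\omega_{j(z)}(z)\notin\cB_{R(z)}$. Since
$\|\mu_R'\|\le D^{12}|I|$, Lemma \ref{thin} and \eqref{count} bound their measure
by
\[
D^{-27}\sum_R\|\mu_R\|\,\|\mu_R'\|\le D^{-27}(\nu+1)D^{24}|G|\le|G|/2 .
\]
What is left is $G'$. By symmetry it suffices to estimate \eqref{main} on
\[
G_1=\{z:\ \theta_{i(z)}(z)\in\cA_{R(z)}\}.
\]

\subsection{Frequencies that are popular in a window}
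For a spatial interval $J$, let
\[
\cP_J=\{P:\ |E_P\cap J'|>2^{-s}|J'|\text{ for some spatial interval }J'\supset J\}.
\]
This is a forest of height $2^sD^{13}$. Let $t(P,y)$ be the largest $t\ge1$ with
$P\in\cP_{J_t(y)}$, or $0$ if there is none. We record three immediate properties.
\begin{itemize}
\item[(T1)] For $j\ge1$, $P\in\cP_{J_j(y)}$ if and only if $j\le t(P,y)$. If
$j>t(P,y)$, then $|E_P\cap J_j(y)|\le2^{-s}|J_j(y)|$.
\item[(T2)] For $t\ge1$, the condition $t(P,y)=t$ depends on $y$ only through
$J_t(y)$.
\item[(T3)] If $\theta_1\supset\theta_2\supset\cdots$ have levels $1,2,\dots$, then
$t((I_i(x),\theta_i),y)$ is nonincreasing in $i$.
\end{itemize}
Let $i_*(z)$ be the largest $i\in[1,i(z)]$ with
$t((I_i(x),\theta_i(z)),y)\ge j(z)$, or $0$ if there is none. We split
\eqref{main} as
\begin{equation}\label{split}
H_{\theta_{i_*}}\otimes H_{\omega_{j(z)}}f+\chi_{U(z)}\otimes\chi_{V(z)}f,\qquad
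U(z)=[c_{\theta_{i_*}},c_{\theta_{i(z)}}),\quad V(z)=[0,c_{\omega_{j(z)}}).
\end{equation}
The following lemma disposes of the first term.

\begin{lemma}\label{popular}
Let $\mathfrak Mf(x,y)$ be the supremum of $|H_\theta\otimes H_\omega f(x,y)|$ over
all $j\ge1$, all $\theta\in\cP_{J_j(y)}(x)$ and all $\omega\in\cQ_x(y)$ of level
$j$. Then $\|\mathfrak Mf\|_{L^2(\R\times\Gamma)}\lap s\|f\|_2$.
\end{lemma}

\begin{proof}
Replacing $H_\omega$ by $\tilde H_\omega$ costs
$O((\sum_p|\cC^xr_p^yf|^2)^{1/2})$, which is acceptable by Theorem \ref{A} and
\eqref{tail}.

Fix $x$. For each $J$, arrange the points $c_\theta$, $\theta\in\cP_J(x)$, in
increasing order, and group the gaps between them dyadically. We obtain $O(s)$
families $\mathcal I_l(J)$, each consisting of disjoint intervals, such that every
$[0,c_\theta)$ is a disjoint union of intervals, at most one from each family. By
\eqref{loc}, for $y\in\Gamma$ the modified supremum is at most
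\[
\sum_l\Big(\sum_{(J,\omega)\in\cQ_x}\ \sum_{U\in\mathcal I_l(J)}
\big|\tilde H_\omega\big(\one_J\,\chi_U^xf(x,\cdot)\big)(y)\big|^L\Big)^{1/L}.
\]
Each $\tilde h_p$ is an average of modulated copies of $\Pi_0$, with respect to one
fixed measure of bounded variation. By Theorem \ref{B}, the $l$th term has
$L^2(dy)$ norm
\[
\lesssim L\Big\|\Big(\sum_{(J,\omega)\in\cQ_x}\one_J\sum_{U\in\mathcal I_l(J)}
|\chi_U^xf(x,\cdot)|^L\Big)^{1/L}\Big\|_2
\lesssim L\,D^{12/L}\|\cC_3^xf(x,\cdot)\|_2 .
\]
The last inequality uses \eqref{h} and Minkowski's inequality. Since
$D^{12/L}=2^{12}$, integration in $x$ and Theorem \ref{A} finish the proof.
\end{proof}

\subsection{Passage to a square function}
Consider the second term in \eqref{split}. Apply Lemma \ref{forest}(2) to $U(z)$
and $\cP_y$, and to $V(z)$ and $\cQ_x$. This produces $\lap1$ products. A product
in which one factor is a step is $\lap\cM^x\cC^yf+\cM^y\cC^xf$, which is
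acceptable. Thus we may fix one disjoint family $\cU_y$ for each $y$, and one
disjoint family $\cV_x$ for each $x$. We must estimate the products
$\chi_U\otimes\chi_Vf(z)$ that arise from these families at points $z\in G_1$.

Let $(I,U)\in\cU_y$, with $U=[c_\theta,c_{\theta'})$. Define $\tau(I,U,y)$ to be
the largest level $\tau$ such that $\theta'$ contains a member of
$\cA_{I'\times J_\tau(y)}$ for some $I'\supset I$, or $0$ if there is none. If
$(I,U)$ arises at $z\in G_1$, then
\begin{equation}\label{cap}
\tau(I,U,y)\ge j(z)>t((I_i(x),\theta_i(z)),y)
\quad\text{whenever $U$ passes through }\theta_i(z).
\end{equation}
The first inequality comes from the definition of $G_1$, and the second from that
of $i_*$.

We now define linear operators $T_{ijt}$, with values in $L^2(\R^2;\ell^2)$, whose
components are indexed by pairs of segments $(U,V)$. The $(U,V)$ component of
$T_{ijt}f$ at $z=(x,y)$ is $d_\theta\otimes d_\omega f(z)$ if all the following
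conditions hold, and is zero otherwise:
\begin{itemize}
\item $z\in\Gamma\times\Gamma$;
\item there are pieces $(I,U)\in\cU_y$ over $x$ and $(J,V)\in\cV_x$ over $y$;
\item $U$ passes through an interval $\theta$ of level $i$, and $V$ passes through
an interval $\omega$ of level $j$;
\item $t((I_i(x),\theta),y)=t<\tau(I,U,y)$.
\end{itemize}
At a given point, distinct nonzero components correspond to distinct pairs
$(\theta,\omega)\in\cP_y(x)\times\cQ_x(y)$. By \eqref{cap}, every product that we
have to estimate is a component of $\sum_{i,j,t}T_{ijt}f(z)$. Hence
Proposition \ref{model} will follow from
\begin{equation}\label{goal}
\Big\|\sum_{i,j,t}T_{ijt}\Big\|\lap s .
\end{equation}

If $t<j$, then (T1) and \eqref{bern}, the latter used in the $y$ variable, give
$\|T_{ijt}\|^2\lesssim2^{-s}D^6\le D^{-6}$. These terms contribute $O(1)$.

A \emph{block} is a set of levels
$\Delta=(k2^r,(k+1)2^r]\cap\Z\subset[1,\nu]$. Let $\Delta^-$ and $\Delta^+$ be its
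lower and upper halves; if $r=0$, both are $\Delta$. Every pair $1\le j\le t\le\nu$
belongs to exactly one set $\Delta^-\times\Delta^+$. Put
\[
T_\Delta=\sum_i\sum_{j\in\Delta^-}\sum_{t\in\Delta^+}T_{ijt}.
\]
There are $O(L)$ block lengths, and at most $\nu$ blocks of each length. By the
Cotlar--Stein lemma, \eqref{goal} is a consequence of the next two lemmas.

\begin{lemma}\label{diag}
For every block, $\|T_\Delta\|\lap s$.
\end{lemma}

\begin{lemma}\label{off}
Let $T=T_{ijt}$ and $T'=T_{i'j't'}$, where $j'\le t'<j\le t$. Then
$\|TT'^*\|+\|T'^*T\|\le D^{-8}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{diag}]
Fix a spatial interval $J$ of level $\max\Delta^-$, and let $y\in J$. By (T3) and
(T1), the nonzero components of $T_\Delta f(z)$ have the form
$\chi_{U'}\otimes\chi_{V'}f(z)$, where $U'\subset U$ is a segment of $\cP_J(x)$.
Likewise $V'\subset V$ is a segment, at $y$, of the forest of those tiles of
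$\cQ_x$ whose spatial intervals lie in $J$. The segment $U'$ does not depend on
$V$, and $V'$ does not depend on $U$.

Let $(I_\alpha,U_\alpha)$ and $(J_\beta,V_\beta)$ be the pieces that
Lemma \ref{forest}(1) provides for these two forests. The former do not depend on
$y\in J$. Disjoint segments use different pieces, so the Cauchy--Schwarz
inequality gives
\[
|T_\Delta f(z)|^2\lap s\,\one_{\Gamma\times\Gamma}(z)
\sum_{\alpha:\,x\in I_\alpha}\ \sum_{\beta:\,y\in J_\beta}
|\chi_{U_\alpha}\otimes\chi_{V_\beta}f(z)|^2 .
\]
Integrate over $y\in J$, using Lemma \ref{bessel} with $X=J$. Then integrate in
$x$, using the same lemma for each of the $\lap s$ families of pieces
$(I_\alpha,U_\alpha)$. We obtain
\[
\iint_{\R\times J}|T_\Delta f|^2\lap s^2\iint_{\R\times J}
\Big(|f|^2+\sum_p|r_p^yf|^2\Big).
\]
Now sum over $J$ and use \eqref{tail}.
\end{proof}

\subsection{Proof of Lemma \ref{off}}\label{orth}
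In this subsection $J$ denotes a spatial interval of level $t'+1$. The intervals
$\theta,\theta',\omega,\omega'$ have levels $i,i',j,j'$ respectively. The exponents
$C$ below do not depend on $c$. For $y\in J$ define
\[
[F](x,y)=\sup_{b\in\R}\Big|\frac1{|J|}\int_JF(x,u)e(-bu)\,du\Big|,\qquad
\|F\|_*=\|[F]\|_2\le\|F\|_2 .
\]

\emph{Step 1: the consequence of Lemma \ref{key}.}
For $I$ of level $i'$, let $\cA(I,J)$ consist of the good intervals $\theta'$ that
contain a member of $\cA_R$ for some $R\supset I\times J$. There are at most $D^2$
such rectangles $R$. Given a $\Lambda$-term progression in $D^{-i'}\Z$, use its
terms as the left endpoints of the parts in the definition of thinness. It follows
that fewer than $D^2\kappa\Lambda=D^{-C_1}\Lambda$ terms are left endpoints of
members of $\cA(I,J)$.

Let $Z_{\theta'}$ be the union of the sets $(I\cap\Gamma)\times(E_{(I,\theta')}\cap J)$
over all $I,J$ such that
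\[
\theta'\in\cA(I,J),\qquad|E_{(I,\theta')}\cap J|\le2^{-s}|J|.
\]
If a nonzero component of $T'f(z)$ involves $\theta'$, then $z\in Z_{\theta'}$.
This follows from (T1) and the condition $t'<\tau$. Each point lies in at most
$D^{12}$ of the sets $Z_{\theta'}$.

Let $Z'_{\theta'}\subset Z_{\theta'}$ be any union of sets of the form
$(I\cap\Gamma)\times E$. We claim that for all functions $F_{\theta'}$,
\begin{equation}\label{star}
\Big\|\sum_{\theta'}d^x_{\theta'}(\one_{Z'_{\theta'}}F_{\theta'})\Big\|_*
+\Big\|\sum_{\theta'}\one_{Z'_{\theta'}}d^x_{\theta'}F_{\theta'}\Big\|_*
\lesssim D^{-c}\Big(\sum_{\theta'}\|F_{\theta'}\|_2^2\Big)^{1/2}.
\end{equation}
Write $Z'_{\theta'}=\bigcup_I(I\cap\Gamma)\times E_{I,\theta'}$. After rescaling
$x$, Lemma \ref{key} applies for each $I$ and $J$, and gives
\[
\sum_I\Big\|\sum_{\theta'}d^x_{\theta'}
(\one_{I\times E_{I,\theta'}}F_{\theta'})\Big\|_*^2
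\le D^{-2c}\sum_{\theta'}\|F_{\theta'}\|_2^2 .
\]
By \eqref{tail}, we may replace $d_{\theta'}$ by $\tilde d_{\theta'}$, both here
and in \eqref{star}, with an error whose operator norm into $L^2$ is
$O(D^{-\infty})$. After this replacement, \eqref{loc} shows that different
intervals $I$ do not interact in either term of \eqref{star}. The claim follows.

\emph{Step 2: kernels of level $j$.}
Put $\psi(u)=D^{-j}(1+D^{-j}|u|)^{-2}$, and let $k$ be the kernel of $d_\omega$ or
of $d_\omega d_{\omega'}$. Then $k(u)=e(c_\omega u)k_0(u)$, where
$|k_0|+D^j|k_0'|\lesssim D^C\psi$. Multiply $u\mapsto k_0(y-u)$ by a bump function
that equals $1$ on $J$ and is supported in $3J$. Since $|J|\le D^{j+3}$, the
Fourier transform of the product has $L^1$ norm
$\lesssim D^C\inf_{u\in J}\psi(y-u)$. By Fourier inversion, with convolution in the
second variable,
\begin{equation}\label{wiener}
|k*(\one_JF)|\lesssim D^C\,\psi*(\one_J[F]).
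\end{equation}

\emph{Step 3: the operator $TT'^*$.}
We can write
\[
T'^*v=\sum_{\omega'}d^y_{\omega'}F_{\omega'},\qquad
F_{\omega'}=\sum_{\theta'}d^x_{\theta'}v_{\theta',\omega'},
\]
where $v_{\theta',\omega'}$ is supported in $Z_{\theta'}$ and
$\sum|v_{\theta',\omega'}|^2\le|v|^2$. By \eqref{star}, the function
$\Phi=(\sum_{\omega'}[F_{\omega'}]^2)^{1/2}$ satisfies
$\|\Phi\|_2\lesssim D^{-c}\|v\|_2$. For each $\omega$, only $O(D)$ products
$d_\omega d_{\omega'}$ are nonzero. So \eqref{wiener} gives
\[
\sup_\omega|d^y_\omega T'^*v|\lesssim D^C\psi*\Phi .
\]
At each point $T$ has at most $D^{24}$ nonzero components. Hence
$|TT'^*v|\lesssim D^C\cM^x(\psi*\Phi)$, and $\|TT'^*\|\lesssim D^{C-c}$.

\emph{Step 4: the operator $T'^*T$.}
Consider $\langle Tf,T'f'\rangle$. Since $t'<t$, (T3) shows that it vanishes unless
$i<i'$. A component $(U,V)$ contributes only if $U$ passes through intervals
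$\theta\supset\theta'$ and $V$ passes through intervals $\omega\subset\omega'$. We
sort the remaining conditions by the variables on which they depend.
\begin{itemize}
\item The piece of $\cV_x$ has a spatial interval of level at least $j\ge t'+1$.
So for fixed $x$ and $J$, the admissible segments $V$ do not depend on $y\in J$.
There are at most $D^{12}$ of them.
\item The piece $(I,U)\in\cU_y$ has $I$ of level at least $i'$. So the conditions
that such a piece over $x$ passes through $\theta$ and $\theta'$, that
$t<\tau(I,U,y)$, and that $t((I_{i'}(x),\theta'),y)=t'$, depend on $x$ only through
$I_{i'}(x)$. Together with $z\in\Gamma\times\Gamma$, they define a set
$Z'_{\theta'}$ as in Step 1. At each point, at most one $U$ corresponds to a given
$\theta'$.
\item By (T2), the condition $t((I_i(x),\theta),y)=t$ does not depend on $y\in J$.
\end{itemize}
Therefore $|\langle Tf,T'f'\rangle|$ is at most
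\[
D^{12}\sum_\theta\int\sum_J\sup_{\omega,\omega'}\Big|\int_J
(d_\theta\otimes d_\omega f)\;
\overline{\sum_{\theta'\subset\theta}\one_{Z'_{\theta'}}\,
d_{\theta'}\otimes d_{\omega'}f'}\;dy\Big|\,dx .
\]
Move $d^y_\omega$ to the other factor and apply \eqref{wiener}. Next, write
$d^y_{\omega'}$ as an integral of translations. Its kernel has a majorant $k^*$,
independent of $\omega'$, with $\|k^*\|_1\lesssim L$. With $f'_u(x,y)=f'(x,y-u)$,
we obtain
\[
|\langle Tf,T'f'\rangle|\lesssim D^C\int k^*(u)\sum_\theta
\big\|\psi*|d^x_\theta f|\big\|_2\,
\Big\|\sum_{\theta'\subset\theta}\one_{Z'_{\theta'}}d^x_{\theta'}f'_u\Big\|_*du .
\]
For each $\theta$ apply \eqref{star}, taking for $F_{\theta'}$ the Fourier
projection of $f'_u$ in $x$ onto the support of $d_{\theta'}$ when
$\theta'\subset\theta$, and zero otherwise. These supports overlap $O(D)$ times.
The Cauchy--Schwarz inequality in $\theta$ and \eqref{bern} now give
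$\|T'^*T\|\lesssim D^{C-c}$.

Choosing $c=C+9$ proves Lemma \ref{off}, and with it Proposition \ref{model}.
\qed

\subsection{Proof of Lemma \ref{key}}\label{keyproof}
We may take $J=[0,1]$. Let $\mathcal TF(x)$ denote the supremum in the statement,
before it is squared. Put $y_4=y_1+y_2-y_3$ and
\[
\cE=\sum_{|n_1+n_2-n_3-n_4|\le4D}\ \iiint\prod_{k=1}^4\one_{E_{n_k}}(y_k)
\,dy_1dy_2dy_3 .
\]
For a function $u$ supported in $[0,1]$, Bernstein's inequality gives
\[
\|\widehat u\|_\infty^4\lesssim\|\widehat u\|_4^4
=\iiint u(y_1)u(y_2)\overline{u(y_3)u(y_4)}\,dy_1dy_2dy_3 .
\]
Apply this to $u=\sum_nd_n^xF_n(x,\cdot)$ and integrate in $x$. By the frequency
supports, only the quadruples counted in $\cE$ survive. Let
$\phi(y)=\sum_n\|F_n(\cdot,y)\|_4^2$. The H\"older and Cauchy--Schwarz inequalities
give
\[
\|\mathcal TF\|_4^4\lesssim D^4\cE^{1/2}\|\phi*\phi\|_2
\le D^4\cE^{1/2}\|\phi\|_2^2\le D^{16}\cE^{1/2}\sum_n\|F_n\|_4^4 .
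\]
Trivially $\|\mathcal TF\|_1\le D\sum_n\|F_n\|_1$. Linearizing the supremum and
interpolating, we find that
\[
\|\mathcal TF\|_2\lesssim D^3\cE^{1/12}\Big(\sum_n\|F_n\|_2^2\Big)^{1/2}.
\]
It is therefore enough to show that $\cE\le D^{-12(c+4)}$.

Suppose not. From now on, $C$ and the implied constants depend only on $c$.
Approximate the partition generated by the sets $E_n$. We may then assume that each
$E_n$ is a union of intervals $[k/Y,(k+1)/Y)$ for a large integer $Y$, with
$|E_n|\le2^{1-s}$ and the same overlap bound. Let
\[
S=\{(n,k):[k/Y,(k+1)/Y)\subset E_n\}\subset\Z^2,\qquad|S|\le D^{12}Y .
\]
For any $v$, the equation $s_1+s_2-s_3-s_4=v$ has at most as many solutions in $S$
as it has for $v=0$. Only $O(D)$ values of $v$ contribute to $\cE$. So there are at
least $D^{-C}Y^3$ solutions with $v=0$. Theorem \ref{C}(1) gives $S'\subset S$ with
\[
|S'|\ge D^{-C}Y,\qquad|S'+S'|\le D^C|S'|.
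\]

Let $A'\subset A$ be the projection of $S'$ to the first coordinate, and let
$Y'\le2^{1-s}Y$ be the size of the largest fiber. Then
$|A'|\ge|S'|/Y'\ge D^{-C}2^s$. Adding the largest fiber to $S'+S'$ and using
Theorem \ref{C}(2), we also get
\[
|A'+A'|\,Y'\le|3S'|\le D^C|S'|\le D^C|A'|\,Y' .
\]
By Theorem \ref{C}(3), $2A'-2A'$ contains a proper progression $Q$ of dimension
$O(\log^6D)$ and size at least $2^s\exp(-O(\log^7D))$. If $C_1$ is large enough,
the longest side of $Q$ has at least $\Lambda$ terms. Thus $Q$ is a disjoint union
of ordinary progressions of length at least $\Lambda$.

Finally, $\sum_{v\in A'-Q}|A'\cap(v+Q)|=|A'||Q|$, while
$|A'-Q|\le|3A'-2A'|\le D^C|A'|$. So $A'$ has density at least $D^{-C}$ in some
translate of $Q$. Hence it has density at least $D^{-C}/2$ in some $\Lambda$-term
progression. For $C_1>C+1$, this contradicts hypothesis (1). \qed

\section{The lower bound in Theorem \ref{thm1}}

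We use a discrete form of Fefferman's chirp; compare \cite[Section 2]{Gog}.
Constant functions show that the norm is at least $1$, so we may assume that
$K=g(W)$ is large. Let $W$ fill a $K$-grid with cells of size $\alpha\times\beta$.
More than half of the rows and of the columns contain lattice points, so
$\alpha,\beta\ge\frac14$. Let $\mathcal R$ be the set of points of $\N_0^2$ in the
grid, with lower left corner $(k_0,l_0)$. Put $\lambda=100K\alpha\beta$ and
\[
f(x,y)=\sum_{(k,l)\in\mathcal R}e\big(kx+ly-(k-k_0)(l-l_0)/\lambda\big),\qquad
\|f\|_2^2\lesssim K^2\alpha\beta .
\]
At least $K^2/8$ cells contain a point $w=(k_0+m,l_0+n)\in W$ with $m\ge K\alpha/8$
and $n\ge K\beta/8$. Choose one such point in each of these cells, and consider the
points $(x,y)$ given by
\begin{equation}\label{rect}
\lambda y=m+p,\quad\lambda x=n+q,\qquad0\le p\le\alpha,\quad\beta\le q\le2\beta .
\end{equation}
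Completing the product in the phase gives
\[
|S_wf(x,y)|=\Big|\sum_{v=0}^n\sum_{u=0}^me(-(u+p)t_v)\Big|,\qquad
t_v=\frac{v+q}\lambda\in\Big(0,\frac1{20}\Big].
\]
The inner sum equals
\[
\frac{e(-pt_v)-e(-(m+1+p)t_v)}{1-e(-t_v)}
=\frac{1-e(-\xi(v+q))}{2\pi it_v}+O(\alpha),\qquad
\xi=\frac{m+1+p}\lambda .
\]
The errors add up to $O(\lambda)$. Since $1/(800\beta)\le\xi\le\frac12$ and
$q\ge\beta$, summation by parts gives $\sum_ve(-\xi(v+q))/(v+q)=O(1)$. On the other
hand, $\sum_v(v+q)^{-1}\ge\log(K/16)$. Hence $|S_wf(x,y)|\gtrsim\lambda\log K$.

The rectangles \eqref{rect} lie in $[0,1)^2$, have area $\alpha\beta/\lambda^2$,
and have bounded overlap. So $S_W^*f\gtrsim\lambda\log K$ on a set of measure
$\gtrsim K^2\alpha\beta/\lambda^2$. This proves that
$\|S_W^*f\|_{2,\infty}\gtrsim(\log K)\|f\|_2$. \qed

\section{Deductions for infinite index sets}

We now prove Theorem \ref{thm2}. Suppose that $\gamma(W)<\beta'<\beta$, and let
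$N_k=2^{2^k}$. Theorem \ref{thm1} gives
$\|S^*_{W_{N_k}}\|_{L^2\to L^2}=O_{W,\beta'}(2^{k\beta'})$. Thus
$\sum_k2^{-2k\beta}|S^*_{W_{N_k}}f|^2$ is finite almost everywhere for every
$f\in L^2$. This proves (1).

For (2), write $f=\sum_kf_k$, where $f_0=S_{N_0,N_0}f$ and
$f_k=S_{N_k,N_k}f-S_{N_{k-1},N_{k-1}}f$. The hypothesis implies that
$\sum_k2^{k\beta'}\|f_k\|_2<\infty$. If $w\notin[0,N_k]^2$, then $S_wf_k$ is a
partial sum in one variable only, and is controlled by Carleson's theorem. Hence
$\sum_k\|S_W^*f_k\|_2<\infty$. Since $S_wf_k=f_k$ once $\min(m,n)\ge N_k$,
statement (2) follows.

Now let $\beta<\gamma(W)$, so that $\log(2g(W_N))/\log^\beta N$ is unbounded. Let
$\Omega$ be the multiplier $\log^{-\beta}(2+|k|)$. In the lower bound for $W_N$ we
may truncate the spectrum of $f$ to $[0,N]^2$. Consequently, neither of the
families
\[
\{\log^{-\beta}(2+|w|)S_w\}_{w\in W},\qquad\{S_w\Omega\}_{w\in W}
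\]
has a maximal operator of weak type $(2,2)$. The same holds for $\{S_w\}_{w\in W}$
whenever $g(W_N)$ is unbounded. In each case Theorem \ref{D} supplies a function
whose maximal function is infinite almost everywhere. By Carleson's theorem, the
sums with $\min(m,n)$ below any fixed bound are bounded almost everywhere. So the
divergence takes place as $\min(m,n)\to\infty$. This proves the remaining
assertions. \qed

\section{Appendix: Proofs of the lemmas on forests}\label{app}

\subsection{Proof of Lemma \ref{bessel}}
We may assume that the family is finite. Go through the pieces in order of
decreasing $|I_\alpha|$. At most two earlier pieces have a spatial interval meeting
$I_\alpha$ and a frequency interval adjacent to $U_\alpha$. After splitting into
three families, we may therefore assume that $U_\alpha$ and $U_{\alpha'}$ have
disjoint closures whenever $\alpha\ne\alpha'$ and
$I_\alpha\cap I_{\alpha'}\ne\emptyset$.

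Let $v_\alpha$ be supported in $I_\alpha\cap\Gamma$. Put
$u_\alpha=\chi_{U_\alpha}v_\alpha$ and
$\tilde u_\alpha=\tilde\chi_{U_\alpha}v_\alpha$. Pieces that share a frequency
endpoint have disjoint spatial intervals. So \eqref{tail} gives, for every
subfamily,
\begin{equation}\label{err}
\Big\|\sum_\alpha(u_\alpha-\tilde u_\alpha)\Big\|_2^2
\le O(D^{-\infty})\sum_\alpha\|v_\alpha\|_2^2 .
\end{equation}
Let $u_I$ and $\tilde u_I$ be the sums over the pieces with $I_\alpha=I$. The terms
of $u_I$ have disjoint spectra, so
$\|\tilde u_I\|_2^2\lesssim\sum_{I_\alpha=I}\|v_\alpha\|_2^2$. By \eqref{loc},
$\tilde u_I$ is supported in $I$. Thus the sum $\tilde u^i$ of the $\tilde u_I$ of
level $i$ satisfies $\sum_i\|\tilde u^i\|_2^2\lesssim\sum_\alpha\|v_\alpha\|_2^2$.

For $i<i'$, with $I$ and $I'$ of levels $i$ and $i'$,
\[
\langle\tilde u^i,\tilde u^{i'}\rangle
=\sum_{I'}\Big\langle\sum_{I\subset I'}\tilde u_I,\tilde u_{I'}\Big\rangle .
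\]
Without the tildes the right side vanishes, because the spectra are disjoint. By
\eqref{err} it is therefore $O(D^{-\infty})\sum_\alpha\|v_\alpha\|_2^2$. Summing
over $i$ and $i'$ gives
$\|\sum_\alpha\tilde u_\alpha\|_2^2\lesssim\sum_\alpha\|v_\alpha\|_2^2$. By duality
and \eqref{loc},
\[
\sum_\alpha\int_{I_\alpha\cap\Gamma}|\tilde\chi_{U_\alpha}F|^2\lesssim\int_X|F|^2 .
\]
Over any point $x$, each $p$ is an endpoint of at most one piece. Removing the
tildes therefore costs $O(\int_X\sum_p|r_pF|^2)$. The last inequality of the lemma
is \eqref{tail}. \qed

\subsection{Proof of Lemma \ref{forest}}
We sort intervals by the number of tiles above them, following \cite{F3}. Note that
every interval of levels is a disjoint union of $O(L)$ blocks.

\emph{Chains and cells.} Fix a block $\Delta=(t',t]$ and a spatial interval $I$ of
level $t$. For a frequency interval $\theta$ with level in $[t',t]$, let
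\[
N_I(\theta)=\#\{(I',\theta')\in\cP:\ I'\supset I,\ \theta'\subset\theta\}\le M .
\]
Say that $\theta$ has \emph{class $k$} if $2^k\le N_I(\theta)<2^{k+1}$. In that case
$\theta\in\cP(x)$ for every $x\in I$. An interval has at most one child of its own
class, so the intervals of class $k$ fall into maximal nested \emph{chains}. The
\emph{cells} of a chain are the children, of level at most $t$, of its members,
other than those in the chain. They partition the first member of the chain, except
that the last member is left over if it has level $t$. Thus the cells form at most
two \emph{rows} of consecutive intervals, each with at most $\nu D$ cells.

For fixed $|\Delta|$ and $k$, the pieces $(I,\sigma)$ with $\sigma$ a cell are
pairwise disjoint. Indeed, suppose that $I\cap I'\ne\emptyset$ and that
$\sigma'\subset\sigma$ are corresponding cells. If $\sigma'=\sigma$, they come from
the same block and the same chain. Otherwise $I'\supset I$ and
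$\hat\sigma'\subset\sigma$. Then $N_I(\sigma)\ge N_{I'}(\hat\sigma')\ge2^k$, which
is impossible for a cell.

Now let $[c_\theta,c_{\theta'})$ be a segment of $\cP(x)$, and let $\theta_u$ be the
ancestor of $\theta'$ of level $u$. Divide the levels through which the segment
passes into $O(L)$ blocks. Consider one block $(t',t]$, with $I=I_t(x)$. The
intervals $\theta_{t'},\dots,\theta_t$ split into $O(\log M)$ \emph{stretches}
$\theta_u,\dots,\theta_v$ of constant class. Each stretch is an initial part of a
chain. If $v<t$, then $\theta_{v+1}$ is a cell of that chain.

\emph{Proof of (2).} Take all pieces $(I,[c_{\sigma},c_{\sigma'}))$ in which
$\sigma\supsetneq\sigma'$ belong to one chain and have levels $u',v'$ such that
$(u',v']$ is a block. The frequency interval of such a piece is a union of cells of
that chain with levels in $(u',v']$. So these pieces form a disjoint family when
$|\Delta|$, $k$ and $v'-u'$ are fixed. For each stretch,
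$[c_{\theta_u},c_{\theta_v})$ is a union of $O(L)$ of their intervals. One step
joins it to the next stretch. This proves (2).

\emph{Proof of (1).} We use two kinds of pieces. For the first kind, number the
cells of each row from left to right. Take the pieces $(I,U)$ in which $U$ is a
dyadic group of $2^l$ consecutive cells. They form a disjoint family when
$|\Delta|$, $k$ and $l$ are fixed. Any union of consecutive cells in a row is a
union of $O(L)$ such groups.

For the second kind, take the tiles $(I_{t'}(x),\sigma)\in\cP$ such that $\sigma$
contains no member of $\cP(x)$ of level $t$, where $(t',t]$ is a block. These form
a disjoint family for each block length. Add one more family, consisting of the
tiles of $\cP$ of level $\nu$.

We claim that every $\sigma\in\cP(x)$ is a disjoint union of $\lap1$ frequency
intervals of such pieces over $x$. Divide the levels beyond that of $\sigma$ into
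$O(L)$ consecutive blocks, and let $(t',t]$ be the first. If
$N_{I_t(x)}(\sigma)=0$, then $\sigma$ comes from a piece of the second kind.
Otherwise $\sigma$ is the first member of a chain. It is then the union of at most
two rows and possibly one member of $\cP(x)$ of level $t$, to which we apply the
same argument with the next block. The process ends at level $\nu$ at the latest.

Finally, consider a stretch $\theta_u,\dots,\theta_v$. It accounts for the part
$[c_{\theta_u},c_{\theta_{\min(v+1,t)}})$ of the segment. This part consists of at
most two runs of consecutive cells and possibly the last member of the chain. By
the claim, it is a union of $\lap1$ frequency intervals of pieces over $x$. There
are $\lap\log M$ stretches, which proves (1). \qed

\end{document}
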